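# Resonant collisional shielding at zero dipole moment using a static electric field

Claude

*Autonomous unpublished manuscript*

**Abstract:** A static electric field can protect polar molecules from collisional loss by tuning two rotational channels close to resonance. At the resonance used so far, the field also induces a dipole moment. Its attraction binds strongly polar molecules into pairs and opens a three-body loss channel, and existing ways of cancelling it require microwaves. Here, we show that a linear rigid rotor has a shielding point at which no cancellation is needed. In the state $|N,m\rangle=|5,\pm2\rangle$, at a field of $35.326\,B/d_0$, the induced dipole vanishes and a nearby Förster resonance helps make the interaction repulsive in every direction. Keeping all rotational states and allowing arbitrary short-range chemistry, we prove that for large reduced rotational constant $\tilde b$ there are no field-linked bound states and the two-body loss rate is below $\exp(-\tilde b^{\gamma})$, for any $\gamma<1/6$. The required field is 26 kV/cm for NaCs and 6 kV/cm for CsAg.

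**Main text:**

Ultracold molecules are usually lost when they meet at short range, so a stable molecular gas needs a long-range barrier. One way to build it is to place the initial collision channel slightly above another channel to which it is dipole coupled (*1, 2*). Matsuda *et al.* realized this with KRb molecules in $|1,0\rangle$, just above the field at which $|0,0\rangle|2,0\rangle$ crosses the initial channel, and reduced the reaction rate by about an order of magnitude (*3*). The same resonance has since been used in three dimensions (*4*), and it suppresses the loss of bosonic NaRb by up to four orders of magnitude (*5*).

Shielding improves with the reduced rotational constant $\tilde b=B/E_3$ (*6*). Here $B$ is the rotational constant, $d_0$ the permanent dipole, $R_3=2m_{\rm red}d_0^2/(4\pi\epsilon_0\hbar^2)$, and $E_3=\hbar^2/(2m_{\rm red}R_3^2)$. However, the $|1,0\rangle$ state carries an induced dipole of about $-0.14\,d_0$ near resonance. For large $\tilde b$, the resulting well holds field-linked bound states (*7, 8*), into which the gas recombines (*5*). Moving closer to resonance removes them but raises the two-body loss. In a two-channel description, both effects depend only on the Förster defect in units of $E_3$, so a larger $\tilde b$ gives no further suppression within the bound-state-free range.

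The known remedy is to cancel the first-order interaction with a microwave field (*9*). This underlies double microwave shielding (*10*), and it has recently been proposed for the $|1,0\rangle$ resonance (*11, 12*). Repulsion without microwaves or an induced dipole is known for pairs in different internal states (*13, 14*) and for parity doublets of asymmetric tops (*15*). To our knowledge, it is not known for identical linear rotors.

Here, we show that a static field alone provides it. We identify a Förster resonance that lies next to a zero of the induced dipole, and we prove that the shield is closed in all directions. The absence of bound states then no longer limits the suppression of two-body loss.

Specifically, we measure energy in units of $B$, time in units of $\hbar/B$, dipoles in units of $d_0$, and length in units of $(d_0^2/4\pi\epsilon_0B)^{1/3}$. A molecule with axis $\hat n$ has Hamiltonian $h=\vec N^2-F\hat n_z$, where $F=d_0|\vec E|/B$. Its levels are $W_{N,m}$, and $d$ denotes the induced dipole of $|5,\pm2\rangle$. The relative motion of a pair is governed by

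$$H=p^2+\omega^2r^2+K+\frac{D(\hat r)}{r^3},\tag{1}$$

$$K=h_1+h_2-2W_{5,2},\qquad D=\hat n_1\cdot\hat n_2-3(\hat n_1\cdot\hat r)(\hat n_2\cdot\hat r).$$

Here $p=-i\eta\nabla$ with $\eta=\tilde b^{-1/6}$, and $0\le\omega\le1$ describes an optional harmonic trap. Inside a fixed radius $r_s$, we allow any dynamics that does not create probability, including complete absorption.

The dipole $d$ passes through zero at

$$F_0=35.326,\qquad \partial d/\partial F=0.0075.\tag{2}$$

Table 1 lists the transitions from $|5,2\rangle$ at this field. Although the static dipole vanishes, the transition dipoles remain large. The channel $|4,2\rangle|6,2\rangle$ lies only $0.105\,B$ below the initial channel, on the repulsive side of resonance.

**Table 1. Transitions from $|5,2\rangle$ at $F_0$.** The energy is $x_a=W_a-W_{5,2}$ and the strength is $w_a=|\langle a|n_q|5,2\rangle|^2$, with $n_0=\hat n_z$ and $n_\pm=(\hat n_x\pm i\hat n_y)/\sqrt2$. The errors are below $2\times10^{-4}$ in $x_a$ and $4\times10^{-5}$ in $w_a$.

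| $q$ | $a=(N,m)$ | $x_a$ | $w_a$ |
|---|---|---|---|
| 0 | (3,2) | −26.6017 | 0.00192 |
| 0 | (4,2) | −12.8410 | 0.14042 |
| 0 | (6,2) | 12.7360 | 0.18469 |
| 0 | (7,2) | 26.5839 | 0.00622 |
| − | (3,1) | −21.3214 | 0.01003 |
| − | (4,1) | −8.7244 | 0.22001 |
| − | (5,1) | 2.5922 | 0.05847 |
| − | (6,1) | 13.9985 | 0.04293 |
| − | (7,1) | 27.1829 | 0.00179 |
| + | (4,3) | −16.8084 | 0.00976 |
| + | (5,3) | −2.7759 | 0.06262 |
| + | (6,3) | 11.0843 | 0.25318 |
| + | (7,3) | 25.6739 | 0.00764 |

The resonance alone does not close the shield. Its coupling is proportional to $y=1-3\cos^2\theta$, where $\theta$ is the angle between $\vec r$ and $\vec E$, and so vanishes on a cone. The $|1,0\rangle$ resonance has the same feature (*16*). Other channels decide the sign on this cone, and here they repel, led by $|4,2\rangle|6,3\rangle$. Summing over all rotational states gives the second-order potential $C(\theta)/r^6$, with

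$$C_{=}\approx0.0055-0.0067\,y+0.488\,y^2,\qquad C_{\ne}\approx0.0005-0.0117\,y+0.488\,y^2\tag{3}$$

for equal and opposite signs of $m$, respectively. With all errors included, $C_=>0.005$ and $C_{\neq}>2\times10^{-5}$ at every angle. Moreover, every other pair threshold is more than $g=0.017$ away from the initial one.

A repulsive potential does not by itself bound the loss, since the molecules can also make nonadiabatic transitions to open channels. To control both processes, we compare $H$ with a lossless reference Hamiltonian $H_{\rm ref}$, given in eq. (S5). It differs from eq. (1) in two ways. The kinetic and trap energies are capped far below $g$, which closes the inelastic channels. The core is also replaced by a repulsive plateau.

Let $\Pi$ project onto the states of $H_{\rm ref}$ with energy in $[-\tau,\tau]$. These are the slow pairs of $|5,\pm2\rangle$ molecules, dressed by their interaction. For a normalized state $\psi=\Pi\psi$, we define

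$$P_{\rm loss}(t)=1-\|\Pi\,e^{-iHt}\chi\psi\|^2,$$

where the cutoff $\chi$ removes the exponentially small tail of $\psi$ in the core. This counts reactions and inelastic transitions as loss. It does not count the elastic change $m\to-m$, which first appears at fourth order in $D$.

**Theorem.** *Fix $r_s$ and $0<\gamma<1/6$. There are positive constants $\tau$, $\kappa$, $\delta_F$ and $\tilde b_0$ such that the following hold for all $\tilde b\ge\tilde b_0$, $|F-F_0|\le\delta_F$ and $0\le\omega\le1$, for bosons or fermions.*

*(i) If $d^2\le\kappa\,\tilde b^{-1/4}$, and in particular at $F_0$, then $H_{\rm ref}$ has no spectrum in $[-g/2,0)$. There is thus no field-linked state outside the barrier.*

*(ii) For every normalized $\psi=\Pi\psi$ and every $t\ge0$,*

$$P_{\rm loss}(t)\le(1+t)\exp(-\tilde b^{\gamma}).\tag{4}$$

Suppose that the decay of a trapped pair with effective volume $\mathcal V$ is described by a rate coefficient $\beta$, so that $P_{\rm loss}=1-e^{-\beta t/\mathcal V}$. Evaluating eq. (4) when its right side equals $1/2$ gives $\beta\le2\mathcal V\exp(-\tilde b^\gamma)$. This falls faster than any power of $\tilde b$ whenever $\mathcal V$ grows at most as a power. Part (ii) holds on a fixed interval of fields, so a dipolar interaction can be turned back on by moving away from $F_0$.

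Elastic collisions remain strong. For equal-$m$ bosons in the potential of eq. (3), the scattering length is positive and satisfies

$$0.17<\frac{a}{R_3\,\tilde b^{-1/4}}<0.54.\tag{5}$$

With the constants of Ref. (*8*), this places $a$ between $320$ and $1030\,a_0$ for NaCs. A positive scattering length that exceeds the dipolar length is the regime in which gas-phase condensates have been made. For NaRb at the $|1,0\rangle$ resonance, it is available without a bound state only where two-body loss is large (*5*). The same constants put $F_0$ at 28, 26, 16.5 and 5.8 kV/cm for RbCs, NaCs, KAg and CsAg, respectively. Because $d=0$, field gradients exert no first-order force on the molecules.

These results have definite limits. The theorem is asymptotic, and its constants are far too crude to give $\beta$ for a particular molecule. We have performed no coupled-channel calculation and do not claim to improve on the numerical rates predicted with microwaves (*11*). The scheme is intended for strongly polar species, and KRb would need 136 kV/cm. Three-body processes other than recombination into field-linked states are not treated.

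Equation (1) also omits spins, higher multipoles and electronic dispersion at long range. For NaCs, electronic dispersion lowers $C$ by about $3\times10^{-4}$ (*8*). This is small compared with $C_=$ but comparable to the minimum of $C_{\ne}$, so a gas polarized in one sign of $m$ is preferable.

We have shown that identical linear molecules can be shielded by a single static field without acquiring a dipole moment. Within the rigid-rotor model, this removes the field-linked states while the two-body loss continues to fall, nearly exponentially in $\tilde b^{1/6}$. Coupled-channel calculations for NaCs and the silver-containing molecules are the natural next step.

**References and Notes:**

1. A. V. Avdeenkov, M. Kajita, J. L. Bohn, *Phys. Rev. A* **73**, 022707 (2006).
2. G. Wang, G. Quéméner, *New J. Phys.* **17**, 035015 (2015).
3. K. Matsuda *et al.*, *Science* **370**, 1324 (2020).
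4. J.-R. Li *et al.*, *Nat. Phys.* **17**, 1144 (2021).
5. J. Jung *et al.*, arXiv:2608.31116.
6. M. L. González-Martínez, J. L. Bohn, G. Quéméner, *Phys. Rev. A* **96**, 032718 (2017).
7. A. V. Avdeenkov, J. L. Bohn, *Phys. Rev. Lett.* **90**, 043006 (2003).
8. B. Mukherjee, J. M. Hutson, arXiv:2311.08301.
9. A. V. Gorshkov *et al.*, *Phys. Rev. Lett.* **101**, 073201 (2008).
10. N. Bigagli *et al.*, *Nature* **631**, 289 (2024); W. Yuan *et al.*, arXiv:2505.08773.
11. R. R. W. Wang, arXiv:2601.21928.
12. C. J. Ho, J. Dutta, B. Mukherjee, J. M. Hutson, M. R. Tarbutt, arXiv:2602.03225.
13. E. F. Walraven, T. Karman, arXiv:2401.05958.
14. K. Feng, H. Yang, H. J. Jóźwiak, T. Karman, arXiv:2607.25774; B. Mukherjee, M. Tomza, arXiv:2607.29611.
15. R. R. W. Wang, arXiv:2609.31317.
16. B. Mukherjee, L. Santos, J. M. Hutson, arXiv:2507.03164.
17. J. M. Combes, L. Thomas, *Commun. Math. Phys.* **34**, 251 (1973).
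18. G. A. Hagedorn, A. Joye, *Commun. Math. Phys.* **223**, 583 (2001).
19. A. Martinez, S. Nakamura, V. Sordoni, *J. Funct. Anal.* **191**, 297 (2002).

**Supplementary Materials**

### Stark levels and transition dipoles

All numbers were obtained by hand from the following recursion. For fixed $m$, the matrix of $h$ is tridiagonal, with diagonal entries $N(N+1)$ and off-diagonal entries $-Fc_N$, where $c_N^2=(N^2-m^2)/(4N^2-1)$. For a trial energy $W$, define

$$q^\uparrow_N=N(N+1)-W-\frac{F^2c_N^2}{q^\uparrow_{N-1}},\qquad q^\downarrow_N=N(N+1)-W-\frac{F^2c_{N+1}^2}{q^\downarrow_{N+1}}.\tag{S1}$$

The first recursion starts at $N=|m|$, where $c_N=0$. The second needs no uncontrolled truncation. For $N\ge13$ and $W\le92$, $q_N^\downarrow$ lies within 4 of $N(N+1)-W$, and this uncertainty contracts rapidly as $N$ decreases.

An eigenvalue satisfies $q_k^\uparrow+q_k^\downarrow=k(k+1)-W$ at a chosen index $k$. Its eigenvector has $u_k=1$, with $u_{N-1}=Fc_Nu_N/q^\uparrow_{N-1}$ below $k$ and $u_{N+1}=Fc_{N+1}u_N/q^\downarrow_{N+1}$ above $k$. The level $(N,m)$ is identified by its $N-|m|$ sign changes.

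At $F_*=35.3263$, we find $W_{5,2}=31.541878$ and

$$(u_2,\dots,u_{13})=(1.414347,\,-2.705576,\,2.204455,\,1,\,-2.238547,\,-2.364267,$$
$$-1.157633,\,-0.366539,\,-0.084266,\,-0.014954,\,-0.002130,\,-0.000250),$$

with $\sum u_N^2=27.26279$. The dipole operators act on this vector as

$$(n_0u)_N=c_Nu_{N-1}+c_{N+1}u_{N+1},$$

$$\sqrt2\,(n_\pm u)_N=\mp\sqrt{\frac{k_N^\pm}{4N^2-1}}\,u_{N-1}\pm\sqrt{\frac{k_N^\mp}{4(N+1)^2-1}}\,u_{N+1},$$

where $k_N^+=(N+2)(N+3)$ and $k_N^-=(N-1)(N-2)$. Normalized overlaps with the other eigenvectors give Table 1. The seven principal vectors are listed in Table S1.

**Table S1. Unnormalized eigenvectors at $F_*$,** from $N=m$ to $N=11$.

| State | Components |
|---|---|
| (4,2) | −2.2095, 2.1017, 1, −1.9117, −2.2662, −1.2288, −0.4305, −0.1093, −0.0214, −0.0033 |
| (6,2) | −1.2926, 3.7057, −6.6387, 6.3945, 1, −6.4311, −5.3897, −2.2734, −0.6337, −0.1297 |
| (4,1) | 0.9482, −1.2494, 0.3572, 1, −0.5159, −1.2073, −0.8068, −0.3197, −0.0885, −0.0185, −0.0030 |
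| (5,1) | −0.6707, 1.3643, −1.6452, 0.7758, 1, −1.0087, −1.4498, −0.7986, −0.2721, −0.0659, −0.0122 |
| (6,1) | 0.4224, −1.1642, 2.3305, −3.3940, 2.6741, 1, −2.8685, −2.7069, −1.2090, −0.3502, −0.0738 |
| (5,3) | −0.7023, 1, −0.0349, −0.9280, −0.7341, −0.3136, −0.0908, −0.0195, −0.0033 |
| (6,3) | −3.1243, 8.1259, −10.3557, 1, 9.8960, 7.0917, 2.7552, 0.7259, 0.1424 |

The total strength for each $q$ is $\|n_qu\|^2/\|u\|^2=0.33333$. Table 1 therefore omits less than $2\times10^{-4}$ for each $q$.

As an independent check, the energy-weighted sums $\sum w_ax_a$ must equal $1-\langle n_0^2\rangle\approx2/3$ for $q=0$, and $(1+\langle n_0^2\rangle)/2\pm m\approx8/3,\,-4/3$ for $q=\pm$. The table gives $0.663$, $2.665$ and $-1.332$, consistent with the omitted strength.

### Zero of the induced dipole

The eigenvalue equation gives $Fd\sum u_N^2=\sum[N(N+1)-W_{5,2}]u_N^2$. At $F_*$, the positive terms sum to $251.7742$ and the negative terms to $-251.7738$, so $|d|<10^{-6}$. Perturbation theory gives

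$$\partial d/\partial F=2\sum_{q=0,\ a\neq(5,2)}w_a/x_a=0.00746.$$

To move away from $F_*$, note that $|\partial W_a/\partial F|\le1$. Each tabulated level is more than 11 away from all others with the same $m$, so its normalized eigenvector changes at a rate below $1/11$. Within $1.4\times10^{-4}$ of $F_*$, transition amplitudes therefore change by less than $2.8\times10^{-5}$, and the error bounds of Table 1 hold, including rounding. These bounds keep $\partial d/\partial F$ above $0.0074$. Hence $d$ has exactly one zero $F_0$ in this interval.

### Isolation of the initial threshold

**Table S2. Levels $W_{N,m}$ at $F_0$,** accurate to $0.01$.

| $N$ | $\lvert m\rvert=0,1,\dots,N$ |
|---|---|
| 0 | −27.43 |
| 1 | −11.69, −19.00 |
| 2 | 2.86, −3.78, −9.93 |
| 3 | 16.00, 10.22, 4.94, −0.04 |
| 4 | 27.25, 22.82, 18.70, 14.73, 10.87 |
| 5 | 36.26, 34.13, 31.54, 28.77, 25.90, 22.99 |
| 6 | 46.13, 45.54, 44.28, 42.63, 40.73, 38.68, 36.53 |
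| 7 | 58.94, 58.72, 58.13, 57.22, 56.06, 54.73, 53.24, 51.65 |
| 8 | 74.24, 74.13, 73.81, 73.29, 72.59, 71.74, 70.76, 69.67, 68.48 |
| 9 | 91.77, 91.71, 91.51, 91.19, 90.76, 90.21, 89.56, 88.82, 88.00, 87.10 |

By the max-min principle, levels with $N\ge10$ lie above the bottom of the block $N\ge10$ of $h$. Gershgorin's bound places this above $110-17.7>92$. Any pair containing such a level is more than 1 above the initial threshold $2W_{5,2}=63.084$.

Among the remaining pairs, only three other thresholds come within $0.2$. Table 1 gives their offsets:

| Pair | Offset |
|---|---|
| (3,2) + (7,2) | −0.0178 |
| (4,2) + (6,2) | −0.1050 |
| (5,1) + (5,3) | −0.1837 |

The kernel of $K$ is thus spanned by the four states $|5,\pm2\rangle|5,\pm2\rangle$, and the rest of its spectrum is more than $g=0.017$ from zero. We write $P$ for the projector onto the kernel, $Q=1-P$, and $K_Q$ for the restriction of $K$ to the range of $Q$.

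### Sign of the van der Waals coefficient

With $\phi$ the azimuth of $\vec r$, the dipolar operator is

$$D=y\Big[n_0n_0-\tfrac12(n_+n_-+n_-n_+)\Big]-\Big[\tfrac{3}{\sqrt2}\sin\theta\cos\theta\,e^{-i\phi}(n_0n_++n_+n_0)+\tfrac32\sin^2\theta\,e^{-2i\phi}n_+n_++{\rm h.c.}\Big],$$

where the two factors in each product act on molecules 1 and 2. It satisfies $\|D\|\le2$ and $PDP=d^2yP$.

Two applications of $D$ cannot turn $m=2$ into $m=-2$. The matrix $C=-PDQK_Q^{-1}QDP$ is therefore diagonal. Define

$$S_{qq'}=-\sum_{a\in q,\ b\in q'}\frac{w_aw_b}{x_a+x_b},\qquad M=S_{0+}+S_{0-},\qquad T=S_{++}+S_{--}.$$

The initial state does not appear in these sums at $F_0$, because its strength is $d^2=0$. Different terms of $D$ reach orthogonal states, and reversing $m$ exchanges the roles of $n_+$ and $n_-$. Hence

$$C_{=}=\big(S_{00}+\tfrac12S_{+-}\big)y^2+(1-y)(2+y)M+\tfrac14(2+y)^2T,$$
$$C_{\ne}=\big(S_{00}+\tfrac14T\big)y^2+(1-y)(2+y)M+\tfrac12(2+y)^2S_{+-}.\tag{S2}$$

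Table 1 gives

$$S_{00}=0.495,\quad S_{0+}=0.01803,\quad S_{0-}=-0.01396,$$
$$S_{++}=-0.00524,\quad S_{--}=0.00263,\quad S_{+-}=-0.00384,$$

which yields eq. (3). The errors in Table 1 change $S_{00}$ by less than $3\times10^{-3}$, $S_{+-}$ by less than $9\times10^{-5}$, and each other sum by less than $2\times10^{-5}$.

We next bound the omitted states, all of which have $|x|>31.5$. Paired with a tabulated state having $|x|<14.1$, they give denominators larger than $17.4$ in magnitude. The other tabulated states have total strength below $0.02$ for each $q$ and give denominators larger than $4.3$. Two omitted states give a denominator larger than $0.2$. The omitted part of each sum is thus at most

$$2\,(2\times10^{-4})\left(\frac{0.334}{17.4}+\frac{0.02}{4.3}\right)+\frac{(2\times10^{-4})^2}{0.2}<10^{-5}.$$

It follows that

$$S_{00}\ge0.49,\qquad M\ge0.0040,\qquad T\ge-0.0027,\qquad S_{+-}\ge-0.00395.\tag{S3}$$

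Every angular factor in eq. (S2) is nonnegative for $-2\le y\le1$, so these lower bounds can be substituted directly:

$$C_=\ge0.0053-0.0067y+0.48y^2>0.005,$$
$$C_{\ne}\ge0.0001-0.0119y+0.48y^2>2\times10^{-5}.\tag{S4}$$

The field enters $K$ as a bounded perturbation, and the $\pm m$ degeneracy is exact. By continuity, the gap $g$ and the bound $C\ge cP$, with $c=10^{-5}$, hold in a neighborhood of $F_0$. The remaining sections use only these two facts and the smallness of $d$.

### Reference Hamiltonian

The proof combines a Schur complement with weighted resolvent estimates of Combes–Thomas type (*17*). Exponentially small nonadiabatic transitions are a known feature of Born–Oppenheimer theory (*18, 19*), but no result of those papers is assumed.

Precisely, we assume that $e^{-iHt}$ is a contraction semigroup whose generator acts as eq. (1) on functions in the natural domain that vanish for $r\le r_s$. All operators below commute with particle exchange.

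Fix $\alpha$ with $6\gamma<\alpha<1$. Set $\delta=cg^2/150$, and choose $r_1>\max(1,r_s)$ with $2/r_1^3\le\delta$. We use two nondecreasing cutoff functions:

- $f(t)=t$ for $t\le\delta/2$, and $f(t)=\delta$ for $t\ge2\delta$.
- $\chi(r)=0$ for $r\le r_1$, and $\chi(r)=1$ for $r\ge2r_1$.

Both are chosen in the Gevrey class whose $k$th derivatives are bounded by ${\rm const}^{k+1}(k!)^{1/\alpha}$. Such functions exist because $\alpha<1$. With $v=\chi/r^3$, define

$$H_{\rm ref}=K+f(p^2)+f(\omega^2r^2)+\delta(1-\chi)+vD.\tag{S5}$$

Then $\|H_{\rm ref}-K\|\le4\delta$. For $\omega=0$, the interaction falls as $r^{-3}$, so wave operators exist. The range of $\Pi$ then contains every scattering state of $H_{\rm ref}$ that enters in the channels $P$ with collision energy below $\tau$.

**Lemma 1.** *Let $A$ act only on the relative motion, with $0\le A\le4\delta$, and let $|\lambda|\le4\delta$. If*

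$$A-\lambda-2d^2v+\tfrac c2v^2\ge\sigma$$

*for some $\sigma>0$, then $K+A+vD-\lambda$ is invertible.*

*Proof.* The $Q$ block equals $K_Q+Z$, with $\|Z\|\le9\delta\le g/2$. It is invertible, and

$$\|(K_Q+Z)^{-1}-K_Q^{-1}\|\le18\delta/g^2.$$

Since $A$ commutes with $P$, the off-diagonal block is $vQDP$. The Schur complement on $P$ is

$$A-\lambda+d^2yv-vPDQ\,(K_Q+Z)^{-1}QDPv.$$

Replacing the inverse by $K_Q^{-1}$ turns the last term into $v^2C\ge cv^2$. Since $\|D\|\le2$, the error is bounded as a quadratic form by $(72\delta/g^2)v^2\le cv^2/2$. The Schur complement is therefore at least $\sigma$, and the full operator is invertible. ∎

### Absence of field-linked states

Split a wave function as $\varphi=\varphi_<+\varphi_>$ at $p^2=\delta/2$. Hardy's inequality gives

$$\|1_{r\ge1}\,\varphi/r\|\le\frac2\eta\|p\varphi_<\|+\|\varphi_>\|\le\Big(\frac4{\eta^2}+\frac2\delta\Big)^{1/2}\langle\varphi|f(p^2)|\varphi\rangle^{1/2}.$$

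For $\eta^2\le\delta/2$, this implies $f(p^2)\ge(\eta^2/5)\,v^{2/3}$. The weighted arithmetic-geometric mean inequality then gives

$$f(p^2)+\tfrac c2v^2\ge(\eta^2/5)^{3/4}(c/2)^{1/4}\,v.$$

Set $\kappa=\tfrac12\,5^{-3/4}(c/2)^{1/4}$. If $d^2\le\kappa\eta^{3/2}=\kappa\tilde b^{-1/4}$, the right side is at least $2d^2v$. Lemma 1, with $\sigma=|\lambda|$, now excludes spectrum in $[-4\delta,0)$. Since $\|H_{\rm ref}-K\|\le4\delta$, there is none in $[-g/2,-4\delta)$ either. This proves part (i).

For the physical Hamiltonian, it follows that any normalized $\varphi$ obeys

$$\|(H-\lambda)\varphi\|\ge|\lambda|-\|(H-H_{\rm ref})\varphi\|,\qquad -g/4\le\lambda<0.$$

Slow motion outside the core therefore supports no sharp level below threshold.

### Bound on the loss

Choose $\tau>0$ such that $8\tau\le\delta/4$ and

$$\delta(1-\chi)+\tfrac c4v^2\ge8\tau\quad\text{for } r\le4r_1.$$

Choose $\delta_F$ within the neighborhood above, and small enough that $4d^4/c\le\tau$. Completing the square gives $\tfrac c4v^2-2d^2v\ge-\tau$.

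Consider the two regions

$$\Omega_p=\{p^2\le8\tau\},\qquad \Omega_r=\{r\ge4r_1,\ \omega^2r^2\le8\tau\}.$$

For either one, define a weight in the corresponding variable,

$$\rho=\exp\!\big[s\,({\rm dist}(\cdot,\Omega)/\eta)^\alpha\big].$$

**Lemma 2.** *There is an $s>0$, independent of $\eta$, $F$ and $\omega$, such that $\|\rho\Pi\|\le8$ for both weights.*

*Proof.* Let $G=8\tau\,1_\Omega$ and $H_G=H_{\rm ref}+G$. For either region,

$$f(p^2)+f(\omega^2r^2)+\delta(1-\chi)+\tfrac c4v^2+G\ge8\tau.$$

Lemma 1 applies with $\sigma=3\tau$ whenever $|\lambda|\le4\tau$. Hence $\|H_G^{-1}\|\le1/(4\tau)$. If $\Omega$ is empty, then $\Pi=0$ and there is nothing to prove.

We first truncate the distance at a finite value, so that $\rho$ is bounded. The weight commutes with $K$, with $G$, and with every term diagonal in its own variable. The remaining terms form a function $X$ of the conjugate variable. In a Fourier representation, $X$ is a superposition, with measure $d\hat X(\xi)$, of translations by $\eta\xi$. Since $|a^\alpha-b^\alpha|\le|a-b|^\alpha$ for $a,b\ge0$,

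$$\|\rho H_G\rho^{-1}-H_G\|\le\int\big(e^{s|\xi|^\alpha}-1\big)\,\|d\hat X(\xi)\|.\tag{S6}$$

The Gevrey bounds and repeated integration by parts show that $\hat X$ decays as $\exp(-s_0|\xi|^\alpha)$ for some $s_0>0$. This includes $vD$, which is analytic at large $r$ and has integrable derivatives. Its transform is integrable near $\xi=0$ because $v$ is square integrable. Constants do not contribute to eq. (S6), and reducing $\omega$ below 1 only decreases the contribution of the trap. By dominated convergence, we can choose $s$ so that eq. (S6) is at most $2\tau$. Then

$$\|(\rho H_G\rho^{-1})^{-1}\|\le1/(2\tau).$$

Iterating the identity $H_G\Pi=G\Pi+\Pi H_{\rm ref}$ gives

$$\Pi=\sum_{n\ge0}H_G^{-n-1}\,G\,\Pi\,(H_{\rm ref}\Pi)^n.$$

We multiply by $\rho$, and use $\rho G=G$ and $\|H_{\rm ref}\Pi\|\le\tau$:

$$\|\rho\Pi\|\le\sum_{n\ge0}(2\tau)^{-n-1}\,8\tau\,\tau^n=8.$$

Monotone convergence removes the truncation. ∎

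We call a quantity small if it is at most ${\rm const}\cdot\exp(-s'\eta^{-\alpha})$ for some $s'>0$, uniformly in $F$ and $\omega$. The regions $p^2\ge\delta/2$, $\omega^2r^2\ge\delta/2$ and $r\le3r_1$ are each at least a fixed distance from the corresponding $\Omega$. Lemma 2 therefore shows that

$$[p^2-f(p^2)]\Pi,\qquad[\omega^2r^2-f(\omega^2r^2)]\Pi,\qquad1_{r\le3r_1}\Pi$$

are small in norm, and that $p^2\Pi$ is bounded. In particular, both fast collision products and pairs in the core are almost orthogonal to the range of $\Pi$.

For $\psi=\Pi\psi$, the function $\chi\psi$ vanishes for $r\le r_s$, so eq. (1) applies to it. We obtain

$$(H\chi-\chi H_{\rm ref})\psi=[p^2,\chi]\psi+\chi[p^2-f(p^2)]\psi+\chi[\omega^2r^2-f(\omega^2r^2)]\psi+\chi(1-\chi)\Big(\frac D{r^3}-\delta\Big)\psi.\tag{S7}$$

The last three terms are small. The commutator contains $(\nabla^2\chi)\psi$, which is small, and terms $\zeta\,p_j\psi$ with $\zeta=\partial_j\chi$ supported in $r\le2r_1$. Integration by parts gives

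$$\|\zeta\,p\psi\|^2\le\|\zeta^2\psi\|\,\|p^2\psi\|+\eta\,\|(\nabla\zeta^2)\psi\|\,\|p\psi\|,$$

so these terms are small as well.

Let $\varepsilon$ be a small quantity that bounds the norms of both $(H\chi-\chi H_{\rm ref})\Pi$ and $(1-\chi)\Pi$. The reference evolution preserves the range of $\Pi$, and the true evolution is a contraction. Duhamel's formula therefore gives

$$\|e^{-iHt}\chi\psi-e^{-iH_{\rm ref}t}\psi\|\le(1+t)\,\varepsilon.$$

Hence $P_{\rm loss}(t)\le2(1+t)\varepsilon$. Since $\eta^{-\alpha}=\tilde b^{\alpha/6}$ and $\alpha/6>\gamma$, we have $2\varepsilon\le\exp(-\tilde b^\gamma)$ for large $\tilde b$. This proves part (ii).

### Scattering length

For a nonnegative potential $U$, the scattering length satisfies

$$4\pi a=\min\int\big(|\nabla\varphi|^2+\eta^{-2}U|\varphi|^2\big)\,d^3r,$$

where $\varphi\to1$ at infinity. For $U=C/r^6$ with constant $C$, the Bessel-function solution gives, in physical units,

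$$a=\frac{\Gamma(3/4)}{2\Gamma(5/4)}\,C^{1/4}R_3\tilde b^{-1/4}=0.676\,C^{1/4}R_3\tilde b^{-1/4}.$$

Replacing $C_=$ by its lower bound $0.005$ can only decrease $a$. Restricting to spherical $\varphi$ can only increase it, and replaces $C_=$ by its angular average, which is below $0.40$. These two bounds give eq. (5).
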